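\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Threshold conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Viscous profiles of intermediate magnetohydrodynamic shocks: loss of coplanarity and failure of the threshold conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viscous profiles of intermediate magnetohydrodynamic shocks in a perfect gas are studied without smallness assumptions on the dissipation. For small shear viscosity and heat conductivity, Freist\"uhler and Szmolyan proved that these profiles are born from a coplanar saddle-saddle connection at a positive critical ratio of resistivity to longitudinal viscosity. Such a positive threshold was conjectured to exist for all dissipation coefficients. We disprove the conjecture, and show that strong heat conduction destroys the bifurcation mechanism itself: for any adiabatic exponent, viscosities and resistivity, all four intermediate shocks may have profiles while none of them has a coplanar one. The existence of all profiles for large resistivity is proven in full generality.
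\end{abstract}

\section{Introduction}

This paper concerns shock waves for the equations of plane motion of a viscous, resistive and heat conducting perfect gas ($x\in\mathbb R$, $t>0$):
\begin{equation}\label{eq:mhd}
\begin{cases}
\rho_t+(\rho v)_x=0,\\
(\rho v)_t+(\rho v^2+p+\frac12|b|^2)_x=\lambda v_{xx},\\
(\rho w)_t+(\rho vw-ab)_x=\mu w_{xx},\\
b_t+(vb-aw)_x=\nu b_{xx},\\
\mathcal E_t+\big((\mathcal E+p+\frac12|b|^2)v-a\,b\cdot w\big)_x=(\lambda vv_x+\mu w\cdot w_x+\nu b\cdot b_x+\kappa e_x)_x.
\end{cases}
\end{equation}
Here $\rho$ is the density, $e$ is the specific internal energy, $p=(\gamma-1)\rho e$ with $\gamma>1$, and $\mathcal E=\rho(e+\frac12v^2+\frac12|w|^2)+\frac12|b|^2$. The velocity and the magnetic field have normal components $v$ and $a=\mathrm{const}\ne0$, and transverse components $w,b\in\mathbb R^2$. The positive constants $\nu,\lambda,\mu,\kappa$ are the resistivity, the longitudinal and shear viscosities, and the heat conductivity divided by the specific heat.

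For given fluxes the Rankine--Hugoniot conditions have up to four solutions $u_0,\dots,u_3$, numbered by increasing entropy. The shock $u_0\to u_1$ is fast, the shock $u_2\to u_3$ is slow, and the four shocks $u_i\to u_k$ with $i\in\{0,1\}$, $k\in\{2,3\}$ are called intermediate. The question of which shocks have viscous profiles goes back to Germain~\cite{Germain}, who found the gradient structure of the travelling wave system. Fast and slow shocks always have profiles, see~\cite{Germain} and Conley \& Smoller~\cite{CS}. For intermediate shocks the answer depends on the ratios of the dissipation coefficients, see~\cite{KL,Wu,MH}.

The closest earlier result is due to Freist\"uhler \& Szmolyan~\cite{FS}. They proved that, for given fluxes and sufficiently small $\mu/\lambda$ and $\kappa/\lambda$, the profiles of all four intermediate shocks are generated in one global bifurcation at a positive value of $\nu/\lambda$. At this value $u_1$ and $u_2$ are connected by a coplanar profile, i.e.\ one along which $b$ and $w$ stay on the line containing their end values. In particular, in that regime
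\begin{itemize}
\item[(C)] if some intermediate shock has a profile, then some intermediate shock has a coplanar profile.
\end{itemize}
The smallness assumption was expected to be technical (see~\cite{FFR,FR}, where the problem is studied numerically).

\begin{conjecture}
For any fluxes with four states, and any $\mu/\lambda$ and $\kappa/\lambda$, there is $\omega^*>0$ such that all intermediate shocks have profiles for $\nu/\lambda>\omega^*$, and none of them has a profile for $\nu/\lambda<\omega^*$.
\end{conjecture}

Two further results should be mentioned. Freist\"uhler~\cite{F91} showed that for every fixed set of coefficients some intermediate shocks have profiles. Barker, Lafitte \& Zumbrun~\cite{BLZ} described the coplanar profiles of the isentropic model in which viscosity is the only dissipation; there a large shear viscosity produces intermediate profiles.

Our main result is that heat conduction can break property (C): all four shocks may have profiles, none of which is coplanar. Hence the four-dimensional coplanar system, to which the problem is traditionally reduced, does not decide admissibility. We also prove that the threshold conjecture is false for every pair of positive ratios $\mu/\lambda$, $\kappa/\lambda$, and that existence for large $\nu/\lambda$ needs no smallness assumption. A weaker form of the conjecture, which we do not decide, is stated in Section~\ref{sec:discussion}.

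In Section~\ref{sec:statement} we write down the travelling wave system and analyze a model that explains the loss of coplanarity. The results are formulated in Section~\ref{sec:results}. Section~\ref{sec:dynamics} collects properties of trajectories valid for all parameters. Sections~\ref{sec:proof1} and~\ref{sec:proof23} contain the proofs of the theorems, and Section~\ref{sec:discussion} discusses the remaining questions. The general properties of trajectories are proven in Appendix~\ref{ap:A}.

\section{Problem statement}\label{sec:statement}

\subsection{Travelling waves}

Consider a standing wave of~\eqref{eq:mhd}, and choose units in which $a$ and the mass flux equal $1$. Then $v$ coincides with the specific volume $\tau=1/\rho$. We integrate once, shift $w$ by a constant and rotate the transverse plane. In terms of the \emph{upstream} coordinate $\xi=-x$, which we will call time, we get
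\begin{equation}\label{eq:ode}
\begin{cases}
\nu b'=cn+w-\tau b,\\
\mu w'=b-w,\\
\lambda\tau'=j-\tau-\frac12|b|^2-(\gamma-1)e/\tau,\\
\kappa e'=\Phi(b,w,\tau)-e,
\end{cases}
\end{equation}
where $n=(1,0)$, the fluxes $q=(c,j,E)$ are the constants of integration, and
\begin{equation}\label{eq:Phi}
\Phi(b,w,\tau)=\tfrac12\tau^2-j\tau+E+\tfrac12(\tau-1)|b|^2+\tfrac12|b-w|^2-c\,b\cdot n.
\end{equation}
The phase space is $\Omega=\{(b,w,\tau,e):\tau>0,\ e>0\}\subset\mathbb R^6$.

\subsection{Review of the main notions}

Let $c>0$ and put $\psi(\tau)=\frac12\tau^2-j\tau+E-\frac{c^2}{2(\tau-1)}$. The rest points of~\eqref{eq:ode} are given by
\begin{equation}\label{eq:rest}
b=w=\frac{cn}{\tau-1},\qquad e=\psi(\tau),\qquad \tau\psi'(\tau)+(\gamma-1)\psi(\tau)=0.
\end{equation}
Multiplied by $(\tau-1)^2$, the last equation is a quartic with positive leading coefficient.

\begin{definition}
We write $q\in\mathcal Q$ if $c>0$ and the quartic has roots $0<\tau_3<\tau_2<1<\tau_1<\tau_0$ with $\psi(\tau_i)>0$. The rest points are then denoted by $u_i=(b_in,b_in,\tau_i,e_i)$. Note that $b_2<b_3<0<b_0<b_1$.
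\end{definition}

\begin{definition}
A \emph{profile} of the shock $u_i\to u_k$ is a trajectory of~\eqref{eq:ode} in $\Omega$ that tends to $u_k$ as $\xi\to-\infty$ and to $u_i$ as $\xi\to+\infty$. A trajectory is \emph{coplanar} if the second components $b^\perp,w^\perp$ of $b,w$ vanish along it.
\end{definition}

Thus we are looking for trajectories that leave $u_2$ or $u_3$ and arrive at $u_0$ or $u_1$. The system is symmetric under $(b^\perp,w^\perp)\mapsto(-b^\perp,-w^\perp)$. On the invariant coplanar subspace we treat $b$ and $w$ as scalars.

\subsection{Motivating example}\label{subsec:example}

Weak intermediate shocks are described by the cubic Cohen--Kulsrud--Burgers model~\cite{CK,KBW}. We take its travelling wave equation with a particular constant:
\begin{equation}\label{eq:cubic}
\dot S=F(S):=2n-(3-|S|^2)S,\qquad S=(y,z)\in\mathbb R^2.
\end{equation}
On the axis $z=0$ it reads $\dot y=f(y):=(y+2)(y-1)^2$. The point $-2n$ is a source with eigenvalues $9$ and $1$; it plays the role of $u_2$. The point $n$ is a saddle-node, in which $u_0$ and $u_1$ have merged. The role of $\Phi$ is played by
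\[
\varphi(S)=7-\tfrac12(3-|S|^2)^2-4y,\qquad \varphi(-2n)=\tfrac{29}2,\quad \varphi(n)=1.
\]
On the open set of points whose backward trajectories tend to the source, define
\[
\Pi(S(0))=\int_{-\infty}^0\big(\tfrac{29}2-\varphi(S(s))\big)\,ds.
\]
The backward flow converges exponentially together with its derivatives, so $\Pi$ is smooth. It is even in $z$, hence $\Pi=\Pi_0(y)+\Pi_2(y)z^2+O(z^4)$ for $-2\le y<1$.

For large $\kappa$ the function $\Pi$ will measure the drop of temperature along a trajectory, and only trajectories that have cooled enough will be captured by $u_0$. The next proposition says that trajectories passing slightly off the axis cool more than the coplanar one.

\begin{proposition}\label{prop:Pi}
We have $\Pi_0'>0$ on $(-2,1)$. As $r\to+0$, $\Pi_0'(1-r)=O(r^{-2})$ and $r^2\,\Pi_2(1-r)\to+\infty$.
\end{proposition}

\begin{proof}
Expanding the identity $F\cdot\nabla\Pi=\frac{29}2-\varphi$ in powers of $z$, we obtain
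\[
f\Pi_0'=\tfrac12(y+2)^2(y^2-4y+6),\qquad f\Pi_2'+2(y^2-3)\big(\Pi_2-\tfrac12\big)=-y\Pi_0'.
\]
The first equation gives the assertions on $\Pi_0$. The function
\[
m(y)=(y+2)^{2/9}(1-y)^{16/9}\exp\Big(-\frac4{3(1-y)}\Big)
\]
satisfies $fm'=2(y^2-3)m$ and $m(-2)=0$. So the second equation, integrated in $\zeta=1-y$, yields
\[
m(1-r)\big(\Pi_2(1-r)-\tfrac12\big)=\frac12\int_r^3(\zeta-1)g(\zeta)\,d\zeta,
\]
where $g(\zeta)=(\zeta^2+2\zeta+3)\,\zeta^{-20/9}(3-\zeta)^{2/9}\exp(-\frac4{3\zeta})$. Since $m(1-r)$ is exponentially small, it suffices to show that $\int_0^3(\zeta-1)g\,d\zeta>0$.

The function $\zeta^{-20/9}\exp(-\frac4{3\zeta})$ is maximal at $\zeta=3/5$, where it equals $(\frac53\exp(-1))^{20/9}<\frac25$. Also $3^{2/9}<\frac43$. Hence
\[
\int_0^1(1-\zeta)g\,d\zeta<\frac25\cdot\frac43\int_0^1(1-\zeta)(\zeta^2+2\zeta+3)\,d\zeta=\frac{46}{45}.
\]
For $\zeta\ge1$, the inequality $\exp\alpha\le1+\alpha+\alpha^2$ on $[0,\frac43]$ gives $\exp(\frac4{3\zeta})\le1+2\zeta^{-1}+3\zeta^{-2}$. Thus $g\ge\frac34(3-\zeta)^{2/9}$ on $[1,3]$, and
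\[
\int_1^3(\zeta-1)g\,d\zeta\ge\frac34\cdot2^{20/9}\cdot\frac{81}{220}>\frac{243}{220}>\frac{46}{45}.\qedhere
\]
\end{proof}

\section{Formulation of the main results}\label{sec:results}

Throughout, $\gamma>1$ is arbitrary. Our main theorem shows that property (C) fails.

\begin{theorem}\label{th:1}
For any $\nu,\lambda,\mu>0$ there exist $q\in\mathcal Q$ and $\kappa>0$ such that
\begin{itemize}
\item all four intermediate shocks have profiles, and $u_1\to u_2$ has at least four of them;
\item no intermediate shock has a coplanar profile.
\end{itemize}
Both properties persist under small perturbations of $(q,\nu,\lambda,\mu,\kappa)$.
\end{theorem}

The second theorem disproves the threshold conjecture.

\begin{theorem}\label{th:2}
Let $\mu_0>0$, and let $j,E$ satisfy
\[
E>j^2/2,\qquad \beta^2:=2(j-1)-(\gamma-1)(2E-2j+1)>0.
\]
There is $c_0>0$ such that for $0<c<c_0$ we have $q\in\mathcal Q$, and all four intermediate shocks have profiles for all $\nu,\lambda,\mu,\kappa>0$ with $\mu/\lambda\ge\mu_0$.
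\end{theorem}

For example, one may take $j=1+1/\gamma$ and $E$ slightly larger than $j^2/2$. The third theorem removes the smallness assumption from the existence result of~\cite{FS} for large resistivity.

\begin{theorem}\label{th:3}
For any $q\in\mathcal Q$ and $\lambda,\mu,\kappa>0$, all four intermediate shocks have profiles if $\nu$ is large enough.
\end{theorem}

\begin{remark}
The counterexamples do not need unphysical viscosities. Theorems~\ref{th:1} and~\ref{th:2} apply, for instance, to $\gamma=5/3$ with the Stokes relation $\lambda=4\mu/3$.
\end{remark}

\section{Dynamical system for travelling wave solutions}\label{sec:dynamics}

In this section $q\in\mathcal Q$ and $\nu,\lambda,\mu,\kappa>0$ are arbitrary.

\subsection{Gradient structure and rest points}

System~\eqref{eq:ode} is the downward gradient flow, in a diagonal metric, of Germain's function
\[
P=\Phi/e+\log e+(\gamma-1)\log\tau.
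\]
Along trajectories,
\begin{equation}\label{eq:P'}
P'=-\frac{\nu|b'|^2+\mu|w'|^2+\lambda\tau'^2}{e}-\frac{\kappa e'^2}{e^2}.
\end{equation}
So a trajectory that stays in a compact subset of $\Omega$ converges to a rest point. Up to an affine change, $P_i=P(u_i)$ is the entropy of $u_i$, and $P_0<P_1<P_2<P_3$, see~\cite{Germain}. We will use two elementary bounds:
\begin{align}
P&\ge1+\log(\tau^{\gamma-1}\Phi)\quad\text{if }\Phi>0,\label{eq:Plow}\\
P&\le1+\log(\tau^{\gamma-1}e)\quad\ \text{if }e'\le0.\label{eq:Pup}
\end{align}

At a rest point the Hessian of $P$ in $(b,w,e)$ is nondegenerate, with index $0$ for $\tau>1$ and index $2$ for $\tau<1$. Elimination of these variables leaves $1+\log(\tau^{\gamma-1}\psi)$. By~\eqref{eq:rest} this function has nondegenerate minima at $\tau_0,\tau_2$ and maxima at $\tau_1,\tau_3$. Hence the rest points are hyperbolic, and $\dim W^u(u_i)=i$. In the coplanar subspace the unstable dimensions are $0,1,1,2$.

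\subsection{General properties of trajectories}

We say that a trajectory \emph{escapes} if $P<P_0$ at one of its points. Such a trajectory cannot converge to a rest point. Both escape and convergence to the sink $u_0$ persist under small changes of the initial point and of the parameters. The next two propositions are proven in Appendix~\ref{ap:A}.

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}[label=\Alph*)]
\item Every trajectory in $W^u(u_2)\cup W^u(u_3)$ satisfies $\tau<j$. It either escapes or converges to a rest point.
\item If such a trajectory is not coplanar, then $b^\perp$ and $w^\perp$ keep one and the same strict sign along it, and it does not converge to $u_2$.
\item Of the two coplanar trajectories leaving $u_2$, one, denoted by $\Gamma_-$, lies in $\{b<b_2\}$ and escapes.
\item The other one, $\Gamma_+$, reaches $\{b=0\}$. Up to and including that moment, $b',w',\tau'>0$ and $e'<0$.
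\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:all}
If $u_0\to u_2$ has a profile, then all four intermediate shocks have profiles. If in addition $\Gamma_+$ escapes, then $u_1\to u_2$ has at least four profiles.
\end{proposition}

We will also use Fenichel's theorem~\cite{Fenichel,Jones} in the following form. Consider a smooth slow-fast system depending on parameters from a compact set. Suppose that its critical manifold is a graph over a compact domain of the slow variables, and that all fast eigenvalues on it have negative real parts. Then for small values of the singular parameter it perturbs to a locally invariant graph $M$, which has any prescribed finite smoothness in all variables and parameters. Every point at a small distance $d$ from $M$ has a \emph{base point} on $M$. While the trajectory of the base point stays in $M$, the distance between the two trajectories is $O(d)$ and decays exponentially. The construction can be made compatible with a reflection symmetry.

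\section{Proof of Theorem~\ref{th:1}}\label{sec:proof1}

First, we reduce~\eqref{eq:ode} to the model of Section~\ref{subsec:example} coupled to a slowly varying temperature. Second, we use Proposition~\ref{prop:Pi} to compare $\Gamma_+$ with a non-coplanar trajectory. Third, we exclude coplanar connections from $u_3$. We conclude by shooting with a planar separatrix in a ratio of dissipation coefficients, as is done for saddle-saddle connections in~\cite{FS} and~\cite{BEPR}.

\subsection{Reduction to a slow manifold}

Rescaling $\xi$, we assume that $\nu+\mu=1$. For small $\eps,\delta>0$ put
\[
j=1+3\eps^2,\quad E=j-\tfrac12+7\eps^4,\quad c=\sqrt2\,\eps^3\bar c,\quad \bar c=2-3(\gamma-1)\eps^2,\quad \kappa=\frac1{\delta\eps^2}.
\]
Introduce the time $s=\eps^2\xi$ and the variables $S=(y,z)$, $Y$, $X$, $\theta$ by
\[
\nu b+\mu w=\sqrt2\,\eps S,\qquad b-w=\sqrt2\,\eps^3Y,\qquad \tau=1+\eps^2X,\qquad e=\eps^4\theta.
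\]
Then $b=\sqrt2\,\eps B$ with $B=S+\eps^2\mu Y$, and~\eqref{eq:ode} becomes
\begin{equation}\label{eq:scaled}
\begin{cases}
\dot S=\bar cn-XB,\\
\dot\theta=\delta(\eps^{-4}\Phi-\theta),\\
\eps^2\nu\mu\dot Y=\mu(\bar cn-XB)-Y,\\
\eps^2\lambda\dot X=3-X-|B|^2-(\gamma-1)\eps^2\theta/(1+\eps^2X),
\end{cases}
\end{equation}
where $\eps^{-4}\Phi=7+\frac12X^2-3X+X|B|^2+\eps^2|Y|^2-2\bar c\,B\cdot n$.

This is a slow-fast system with singular parameter $\eps^2$ and regular parameter $\delta\in[0,1]$. Its critical manifold is $X=3-|S|^2$, $Y=\mu F(S)$, and the fast eigenvalues are $-1/\lambda$ and $-1/(\nu\mu)$. Let $M$ be a symmetric slow manifold over $|S|\le5$, $\frac14\le\theta\le20$. The flow on $M$ is
\begin{equation}\label{eq:reduced}
\dot S=F(S)+O(\eps^2),\qquad \dot\theta=\delta\big(\varphi(S)-\theta+O(\eps^2)\big),
\end{equation}
with remainders estimated in $C^3$, uniformly in $\delta$.

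On the invariant plane $z=0$ we need one more term. There $B=y+\eps^2\mu^2f(y)+O(\eps^4)$ and $\dot X=-2yf(y)+O(\eps^2)$. The last equation of~\eqref{eq:scaled} gives
\[
X=3-y^2+\eps^2\big(2(\lambda-\mu^2)yf(y)-(\gamma-1)\theta\big)+O(\eps^4),
\]
and therefore
\begin{equation}\label{eq:ydot}
\dot y=\big(1+O(\eps^2)\big)f(y)+(\gamma-1)\eps^2(\theta y-3)+O(\eps^4).
\end{equation}

Solving $\dot\theta=0$ for $\theta$ and substituting into~\eqref{eq:ydot}, we find three rest points. Up to $O(\eps^2)$, their coordinates $(y,\theta)$ are
\[
u_0:\ \Big(1-\eps\sqrt{\tfrac23(\gamma-1)},\,1\Big),\qquad u_1:\ \Big(1+\eps\sqrt{\tfrac23(\gamma-1)},\,1\Big),\qquad u_2:\ \big(-2,\tfrac{29}2\big).
\]
The numbering is correct because $X=\bar c/y$ at a rest point. At $\eps=0$ we have $\psi=\frac12(\tau-1)^2$, and the quartic has the simple root $\frac{\gamma-1}{\gamma+1}$. This root persists and gives $u_3$, with $e_3$ bounded away from zero. Thus $q\in\mathcal Q$ for small $\eps$. The rest points do not depend on $\delta$.

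\begin{remark}\label{rm:escape}
We have $P_0=4\log\eps+1+o(1)$ and $\varphi(\pm4,0)<-61$. So in a fixed small neighbourhood of the set $M\cap\{S=\pm4n\}$ we have $P-4\log\eps\le-60/\theta+\log\theta+o(1)<\frac12$. Every trajectory entering this neighbourhood escapes.
\end{remark}

\subsection{Phase portrait near the saddle-node}

Fix $r_0\in(0,\frac18]$ so small that
\[
|\varphi(S)-1|\le\tfrac14,\quad |f'(y)|\le\tfrac12,\quad 3-|S|^2\ge\tfrac32\qquad\text{for }|y-1|\le2r_0,\ |z|\le r_0.
\]
For $0<r\le r_0/2$ consider two rectangles in the plane $z=0$, with $y$ horizontal and $\theta$ vertical:
\[
R=[1-2r,1+2r]\times[\tfrac12,18],\qquad R_0=[1-2r,1]\times[\tfrac12,2].
\]

\begin{lemma}\label{lm:rectangle}
Given $r$, the following holds for small $\eps$ and all $\delta\in(0,1]$.
\begin{enumerate}[label=\Alph*)]
\item Trajectories starting in $R_0$ stay there and tend to $u_0$.
\item Each of $u_0,u_1$ is the limit of a trajectory in $R$ that starts on the bottom side.
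\item If a trajectory starting on the left side of $R$ stays in $R$, then every trajectory starting lower on this side stays in $R$ and tends to $u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:reduced}, the flow enters $R$ transversally through the bottom, left and top sides, and leaves it through the right side. Moreover, $\dot\theta<0$ on $R\cap\{\theta=2\}$, and by~\eqref{eq:ydot} we have $\dot y<0$ for $y=1$, $\theta\le2$. So $R_0$ is positively invariant. Its only rest point is $u_0$, which proves A.

Each trajectory in $R$ either leaves $R$, or stays and tends to $u_0$, or stays and tends to $u_1$. The first two properties are open. Consider two arcs: the bottom side, and the union of the left and top sides. Each arc begins at the lower left corner, which lies in $R_0$, and ends at a point that leaves $R$. Hence each arc contains a point of the third kind. This proves B.

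Since $u_1$ is a saddle of a planar system, only two trajectories enter it. So each arc contains exactly one point of the third kind. By connectedness, the points before it tend to $u_0$, and the points after it leave $R$. This proves C.
\end{proof}

The next lemma replaces a non-coplanar trajectory by a coplanar one. We write $\pi=(y,\theta)$.

\begin{lemma}\label{lm:phase}
There is $K$, independent of $r,\eps,\delta$, such that the following holds for small $\eps,\delta$. If $\pi\in R$, $|z|\le r_0$ and $Kz^2\le r_0$, then there is $\hat\pi=(\hat y,\hat\theta)$ with
\[
|\hat y-y|\le Kz^2,\qquad |\hat\theta-\theta|\le K\delta z^2,
\]
and with this property: if the coplanar trajectory of $\hat\pi$ stays in $R$ and tends to $u_0$, then the trajectory of $(\pi,z)$ tends to $u_0$.
\end{lemma}

\begin{proof}
By symmetry, in the box $|y-1|\le2r_0$, $\frac14\le\theta\le20$, $|z|\le r_0$ system~\eqref{eq:reduced} has the form
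\[
\dot\pi=V(\pi)+N(\pi,z),\qquad \dot z=-\sigma(\pi,z)z,
\]
where $\sigma\ge1$, $|N_1|\le Cz^2$ and $|N_2|\le C\delta z^2$. In the maximum norm the Lipschitz constant of $V$ is at most $1$, and that of $V_2$ is at most $C\delta$. Extend $V,N,\sigma$ to all $\pi$ by the nearest point projection, which preserves these bounds. The solution of the extended system satisfies $z(s)^2\le z(0)^2\exp(-2s)$.

Consider the equation
\[
\Delta(s)=\int_s^\infty\big(N(\pi,z)+V(\pi)-V(\pi+\Delta)\big)\,ds'.
\]
Its right-hand side is a contraction with constant $\frac12$ in the norm $\sup_{s\ge0}\exp(2s)|\Delta(s)|$. So it has a solution with $|\Delta(s)|\le Kz(0)^2\exp(-2s)$. The second component of the equation then gives $|\Delta_2(0)|\le K\delta z(0)^2$, after enlarging $K$.

The function $\pi+\Delta$ is a trajectory of $V$; let $\hat\pi$ be its initial value. If it stays in $R$, then $(\pi,z)$ stays in the box and solves the original system. The two trajectories then have the same limit.
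\end{proof}

\subsection{Comparison of the trajectories leaving $u_2$}

By Proposition~\ref{prop:Pi} we can fix $r\le r_0/2$ such that $\Pi_2(1-r)>K\big(1+\Pi_0'(1-r)\big)$. Then we fix $\eta\in(0,r_0]$ so small that $K\eta^2\le r/2$, the backward trajectory of $(1-r,\eta)$ under~\eqref{eq:cubic} tends to $-2n$ within $|S|\le3$, and
\begin{equation}\label{eq:gain}
\Pi(1-r,\eta)-K\eta^2>\Pi_0(1-r+K\eta^2).
\end{equation}

Let $\theta_2=\eps^{-4}e_2$, and replace $\theta$ in~\eqref{eq:reduced} by $I=(\theta_2-\theta)/\delta$. The resulting system depends smoothly on $(\eps^2,\delta)$ up to $\eps=\delta=0$, where it becomes
\[
\dot S=F(S),\qquad \dot I=\tfrac{29}2-\varphi(S).
\]
The rest point $(-2n,0)$ has eigenvalues $9,1,0$, and its strong unstable manifold is the graph of $\Pi$. Compact parts of this manifold depend continuously on the parameters in $C^1$. For $\eps,\delta>0$ it is $W^u(u_2)$, since the latter is two-dimensional. So, over the segment $\{z=0,\ -4\le y\le1-r/2\}$ and over a neighbourhood of the backward trajectory of $(1-r,\eta)$, the manifold $W^u(u_2)$ contains a graph
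\begin{equation}\label{eq:graph}
\theta=\theta_2-\delta\big(\Pi(S)+o(1)\big),\qquad (\eps,\delta)\to0.
\end{equation}
In particular, $\Gamma_-$ reaches $y=-4$, and $\Gamma_+$ enters $R$ through the left side with $\theta$ close to $\frac{29}2$. Let $\Gamma_*$ be the trajectory through the point of the graph over $(1-r,\eta)$. This point depends continuously on $\delta$.

\begin{lemma}\label{lm:compare}
For small $\eps,\delta$, if $\Gamma_+$ stays in $R$ after entering it, then $\Gamma_*$ tends to $u_0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:phase} to the point of $\Gamma_*$ over $(1-r,\eta)$. We get $|\hat y-(1-r)|\le K\eta^2\le r/2$ and
\[
\hat\theta\le\theta_2-\delta\big(\Pi(1-r,\eta)-K\eta^2+o(1)\big).
\]
At $y=\hat y$ the trajectory $\Gamma_+$ has height $\theta_2-\delta(\Pi_0(\hat y)+o(1))$. Since $\Pi_0$ increases, \eqref{eq:gain} shows that $\hat\pi$ lies strictly below $\Gamma_+$.

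For $1-2r\le y\le1-r/2$ the velocity $\dot y$ is bounded below by a positive constant, while $\dot\theta=O(\delta)$. So the coplanar trajectory through $\hat\pi$ comes from the left side of $R$, and starts there below $\Gamma_+$. By Lemma~\ref{lm:rectangle} (point~C) it stays in $R$ and tends to $u_0$. By Lemma~\ref{lm:phase}, $\Gamma_*$ tends to $u_0$ as well.
\end{proof}

\subsection{Absence of coplanar profiles}

\begin{lemma}\label{lm:none}
For small $\eps,\delta$, if $\Gamma_+$ leaves $R$, then it escapes, and no intermediate shock has a coplanar profile.
\end{lemma}

\begin{proof}
First, we describe the flow on $M\cap\{z=0\}$. After leaving $R$, the trajectory $\Gamma_+$ moves monotonically to $y=4$ in bounded time, and $\theta$ changes by $O(\delta)$. By Remark~\ref{rm:escape} it escapes. Since $\Gamma_-$ escapes too, only the trajectories leaving $u_3$ remain to be considered.

The curve $\mathcal C=\Gamma_-\cup\{u_2\}\cup\Gamma_+$ crosses the rectangle $[-4,4]\times[\frac14,20]$ from side to side. As $\varphi(y,0)\le\frac{29}2$, we have $\dot\theta<0$ for $\theta\ge15$, so $\mathcal C$ lies in $\{\theta<15\}$. The bottom side of $R$ lies below $\mathcal C$. By Lemma~\ref{lm:rectangle} (point~B), so do $u_0$ and $u_1$. Therefore:
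\begin{equation}\label{eq:above}
\text{a trajectory starting at $|y|<4$, $\theta>15$ reaches $|y|=4$ or tends to $u_2$.}
\end{equation}

Second, suppose that a coplanar trajectory of~\eqref{eq:ode} goes from $u_3$ to $u_0$ or $u_1$. We show that it comes close to $M$ while $\theta\in[16,17]$. The constants below depend only on $\gamma,\nu,\lambda,\mu$.

At the first moment when $\theta=17$ we have $e'\le0$ and $\tau<j$, so $P\le P_0+C$ by~\eqref{eq:Pup}. Take a subsequent time interval $J$ on which $\theta$ passes from $17$ to $16$ within $[16,17]$. Then $\int_J|P'|\,d\xi\le C$. By~\eqref{eq:P'} and the Cauchy--Schwarz inequality, $(\log\frac{17}{16})^2\le C|J|/\kappa$. Hence $|P'|\le C/\kappa=C\delta\eps^2$ at some moment of $J$. At that moment
\[
|b'|+|w'|+|\tau'|\le C\sqrt\delta\,\eps^3,\qquad |\Phi|=|e+\kappa e'|\le C\eps^4.
\]
In particular, $b-w=\mu w'$ and $c-(\tau-1)b=\nu b'+\mu w'$ are $O(\sqrt\delta\,\eps^3)$. The equation for $\tau'$ shows that $b$ is bounded, and then~\eqref{eq:Phi} gives $(\tau-1)^2=O(\eps^2)$. Now the equation for $\tau'$ gives $\tau-1=3\eps^2-\frac12b^2+O(\eps^3)$. Thus $b^3-6\eps^2b=O(\eps^3)$, and so $b=O(\eps)$. In the scaled variables these estimates read
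\[
Y=O(\sqrt\delta),\qquad X=3-y^2+O(\eps),\qquad f(y)=O(\sqrt\delta+\eps).
\]
So $|y|\le3$, and the distance to $M$ is $O(\sqrt\delta+\eps)$.

Finally, the base point of this point is coplanar, and~\eqref{eq:above} applies to it. Hence our trajectory either escapes, by Remark~\ref{rm:escape}, or tends to $u_2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Fix $\delta_0>0$ such that Lemmas~\ref{lm:rectangle}--\ref{lm:none} hold for all $\delta\in(0,\delta_0]$ and all small $\eps$.

For $\delta=\delta_0$ and $\eps=0$, the corresponding separatrix of~\eqref{eq:reduced} satisfies $y\nearrow1$ and $\theta\to1$. It reaches the interior of $R_0$ in finite time, with $y<1$ throughout. The same is true for $\Gamma_+$ if $\eps>0$ is small. We fix such an $\eps$, and with it $q$. Then for $\delta=\delta_0$ the trajectory $\Gamma_+$ stays in $R$.

On $R\cap\{\theta\ge10\}$ we have $\dot y\ge(\gamma-1)\eps^2$ by~\eqref{eq:ydot}, and $|\dot\theta|\le20\delta$. So $\Gamma_+$ leaves $R$ if $\delta$ is small enough.

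Thus the set $\mathcal D$ of those $\delta\in(0,\delta_0]$ for which $\Gamma_+$ leaves $R$ is nonempty and open, and does not contain $\delta_0$. Its supremum $\delta_*$ does not belong to $\mathcal D$. By Lemma~\ref{lm:compare}, $\Gamma_*$ tends to $u_0$ for $\delta=\delta_*$, and hence for all nearby $\delta$. Choose one of these in $\mathcal D$. Then $u_0\to u_2$ has a profile, while by Lemma~\ref{lm:none} the trajectory $\Gamma_+$ escapes and there are no coplanar intermediate profiles. Proposition~\ref{prop:all} gives the remaining profiles.

Convergence of $\Gamma_*$ to $u_0$ and escape of $\Gamma_\pm$ persist under perturbation of all parameters. Suppose that coplanar connections from $u_3$ to $\{u_0,u_1\}$ exist for a sequence of perturbations tending to zero. Along a subsequence, their initial parts converge to a coplanar trajectory leaving $u_3$ in the unperturbed system. This trajectory cannot escape, so it tends to $u_2$. But then the perturbed connections pass near $u_2$, follow $\Gamma_+$ or $\Gamma_-$, and escape. This contradiction proves the last assertion.
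\end{proof}

\section{Proofs of Theorems~\ref{th:2} and~\ref{th:3}}\label{sec:proof23}

By Proposition~\ref{prop:all}, in both cases it is enough to show that $\Gamma_+$ tends to $u_0$. We work in the coplanar subspace.

\begin{proof}[Proof of Theorem~\ref{th:2}]
Take $\beta>0$. The constants below depend only on $\gamma,j,E$. Put $\Phi_0(\tau)=\frac12\tau^2-j\tau+E>0$ and $g_0=\tau\Phi_0'+(\gamma-1)\Phi_0$. The quartic equals
\[
(\tau-1)^2g_0(\tau)+\tfrac12c^2\big(\tau-(\gamma-1)(\tau-1)\big).
\]
Since $g_0(0)>0$, $g_0(1)=-\beta^2/2$ and $g_0(j)>0$, for small $c$ it has two roots near those of $g_0$, and two roots $1\pm c/\beta+O(c^2)$. Thus $q\in\mathcal Q$, $b_2=-\beta+O(c)$ and $e_2=\Phi_0(1)+O(c)$. Also $\tau_1<\tau_*:=1+2c/\beta$.

As long as $|b|\le2\beta$ and $\tau\ge\tau_2$ on $\Gamma_+$, formula~\eqref{eq:Phi} gives $\Phi\ge E-j^2/2-O(c)>0$. On the other hand, $P\le P_2$ and~\eqref{eq:Plow} give $\Phi\le e_2$. Hence $e$ is bounded away from zero and $e\le e_2$. It follows that, on this part of $\Gamma_+$,
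\begin{equation}\label{eq:push}
\lambda\tau'\ge\tfrac12\beta^2-\tfrac18\beta^2-O(c)\ge\tfrac14\beta^2\qquad\text{whenever }|b|\le\beta/2,\ \tau\le\tau_*.
\end{equation}

Let $\xi_0$ be the moment when $\Gamma_+$ reaches $b=0$. By Proposition~\ref{prop:basic} (point~D), $-c<w(\xi_0)<0$. Suppose that $\tau(\xi_0)\le\tau_*$. Then for $\xi\le\xi_0$
\[
0<\mu w'=c-(\tau-1)b-\nu b'\le Cc.
\]
So $w$ needs time at least $\mu\beta/(4Cc)$ to pass from $-\beta/2$ to $w(\xi_0)$. During this time $-\beta/2\le w<b\le0$, and by~\eqref{eq:push} $\tau$ grows by at least $\mu_0\beta^3/(16Cc)$. For small $c$ this contradicts $\tau_*-\tau_2=O(c)$. Note that the required smallness does not depend on $\nu$ and $\kappa$.

Hence at time $\xi_0$ the trajectory lies in the set $\{|b|\le\beta/2,\ |w|\le\beta/2,\ \tau\ge\tau_*\}$, and it cannot leave this set. Indeed, on the faces $b=\pm\beta/2$ we have $\pm\nu b'\le c-(\tau_*-1)\beta/2=0$; on the faces $w=\pm\beta/2$ we have $\pm w'\le0$; and on the face $\tau=\tau_*$ we have~\eqref{eq:push}. So $\Gamma_+$ stays in a compact subset of $\Omega$, and converges to a rest point with $\tau\ge\tau_*$. This can only be $u_0$.
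\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
We regard~\eqref{eq:ode} as a slow-fast system with slow variable $b$ and singular parameter $1/\nu$. The fast equilibria are given by $w=b$, $e=\Phi(b,b,\tau)$ and $L(b,\tau)=0$, where
\begin{align*}
L(b,\tau)&=-\tau^{2-\gamma}\partial_\tau\big(\tau^{\gamma-1}\Phi(b,b,\tau)\big)\\
&=-\tfrac{\gamma+1}2\tau^2+\gamma\big(j-\tfrac12b^2\big)\tau-(\gamma-1)\big(E-\tfrac12b^2-cb\big).
\end{align*}
A fast equilibrium in $\Omega$ is a nondegenerate minimum of $P(b,\cdot)$ exactly when $\tau$ is the larger of two distinct roots of $L(b,\cdot)$. In this case its fast eigenvalues are negative. By the indices found in Section~\ref{sec:dynamics}, $u_0$ is of this kind and $u_3$ is not.

First, we check that the discriminant
\[
D(b)=\gamma^2\big(j-\tfrac12b^2\big)^2-2(\gamma^2-1)\big(E-\tfrac12b^2-cb\big)
\]
is positive on $(b_2,b_0]$. For $b_2<b\le0$ this follows from
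\begin{equation}\label{eq:L2}
L(b,\tau_2)=\tfrac12\tau_2(b_2^2-b^2)+\tfrac12(\gamma-1)(1-\tau_2)(b-b_2)^2>0.
\end{equation}
On $[0,b_0]$ the derivative $D'$ is convex, $D'(0)>0$, and $D'(b_0)=-2b_0(\tau_0+\gamma^2p_0)<0$, where $p_0=(\gamma-1)e_0/\tau_0$. So $D\ge\min(D(0),D(b_0))>0$ there.

Second, let $\tau^+(b)>0$ be the larger root. The slow velocity $c-(\tau^+-1)b$ vanishes only at solutions of~\eqref{eq:rest}, and equals $c$ at $b=0$. So it is positive on $(b_2,b_0)$. Along the branch $\tau=\tau^+(b)$, the derivative of $\tau^{\gamma-1}\Phi$ in $b$ is $-\tau^{\gamma-1}(c-(\tau-1)b)<0$. Since $\Phi>0$ at $b_0$, the branch lies in $\Omega$. For large $\nu$, Fenichel's theorem gives an attracting invariant curve over a neighbourhood of $[b_2/2,b_0]$. All coplanar trajectories that start close enough to its part over $[b_2/2,0]$ tend to $u_0$.

Finally, on $\Gamma_+$ the passage from $b=b_2/2$ to $b=0$ takes time at least $\nu/C$. Meanwhile $w,\tau,e$ are monotone, and bounded independently of $\nu$. So at some moment $|w'|+|\tau'|+|e'|\le C/\nu$, and the trajectory is close to a fast equilibrium with $\tau\ge\tau_2$. By~\eqref{eq:L2} this equilibrium lies on the branch $\tau^+$. Hence $\Gamma_+$ tends to $u_0$.
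\end{proof}

\section{Discussions and generalizations}\label{sec:discussion}

\subsection{A weaker form of the conjecture}

Theorem~\ref{th:2} shows that a threshold, if there is one, must be allowed to vanish. Theorem~\ref{th:1} shows that it cannot in general be found by locating the coplanar connection between $u_1$ and $u_2$. We do not know whether the conjecture becomes true when $\omega^*=0$ is allowed and nothing is claimed about the bifurcation. By Proposition~\ref{prop:all} and Theorem~\ref{th:3}, this would follow from a single assertion: if some intermediate shock has a profile for a given $\nu$, then $u_0\to u_2$ has a profile for every larger $\nu$.

\subsection{Stability}

In the regime of Theorem~\ref{th:1}, the shock $u_1\to u_2$ has at least two profiles for each sign of $b^\perp$. It would be interesting to know which of them, if any, are stable as solutions of~\eqref{eq:mhd}.

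\begin{appendices}
\section{}\label{ap:A}

We begin with an observation on the coplanar subspace. Consider the wall
\[
\mathcal H=\{\tau_3\le\tau<1,\ b=c/(\tau-1)\}.
\]
On it $\Phi=\psi(\tau)+\frac12(b-w)^2$, and the minimum of $\tau^{\gamma-1}\psi$ over $[\tau_3,1)$ is attained at $\tau_2$. So by~\eqref{eq:Plow}
\begin{equation}\label{eq:wall}
P\ge P_2\ \text{ on }\mathcal H,\qquad P\ge P_3\ \text{ on }\{b=b_3,\ \tau=\tau_3\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
A) We have $\tau'<0$ for $\tau\ge j$, so $\tau<j$. The Bernoulli-type identity
\[
\big(\kappa e+\tfrac\lambda2\tau^2+\tfrac\mu2|w+cn|^2\big)'=E+\tfrac12c^2-\big(\gamma e+\tfrac12\tau^2+\tfrac12|w+cn|^2\big)
\]
shows that $e$ and $w$ are bounded. Suppose that $P\ge P_0$ along the trajectory. By~\eqref{eq:Pup}, $e$ cannot decrease below a positive constant. On finite time intervals $b$ is bounded by the first equation of~\eqref{eq:ode}, and then $P\ge P_0$ bounds $\tau$ away from zero. So the solution is global.

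If $\tau$ were ever very small, we would have $\tau'\le-1$ from then on, which is impossible. If $|b|$ were ever very large, it would remain large for a unit of time, because $\nu|b'|\le C+j|b|$. Then $\tau$ would drop by more than $j$, which is also impossible. So the trajectory stays in a compact subset of $\Omega$, and converges to a rest point.

B) The pair $(b^\perp,w^\perp)$ is a nonzero solution of a linear cooperative system, so the open quadrants where $b^\perp w^\perp>0$ are positively invariant. Outside these quadrants
\[
\tfrac12\big(\nu(b^\perp)^2+\mu(w^\perp)^2\big)'=2b^\perp w^\perp-\tau(b^\perp)^2-(w^\perp)^2<0.
\]
Since the pair tends to zero as $\xi\to-\infty$, it lies in one of the quadrants at arbitrarily early times, and hence always. Near $u_2$ the derivative $(\nu b^\perp+\mu w^\perp)'=(1-\tau)b^\perp$ has the sign of $b^\perp$. So the trajectory cannot converge to $u_2$.

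C) Put $(U_1,U_2,U_3,U_4)=(b',w',\tau',-e')$ and $p=(\gamma-1)e/\tau$. Differentiation of the coplanar system gives
\begin{equation}\label{eq:derivatives}
\begin{cases}
\nu U_1'=-\tau U_1+U_2-bU_3,\\
\mu U_2'=U_1-U_2,\\
\lambda U_3'=-bU_1-(1-p/\tau)U_3+(\gamma-1)U_4/\tau,\\
\kappa U_4'=pU_3-U_4+\nu U_1^2+\mu U_2^2+\lambda U_3^2.
\end{cases}
\end{equation}
At $u_2$ the linear part is irreducible and has nonnegative off-diagonal entries. By the Perron--Frobenius theorem, the unstable eigenvector is positive. So near $u_2$ all $U_i$ are positive on one branch $\Gamma_+$, and negative on the other branch $\Gamma_-$.

On $\Gamma_-$ we initially have $b<w<b_2$ and $c-(\tau-1)b=\nu b'+\mu w'<0$. None of these inequalities can be the first to fail:
\begin{itemize}
\item while $b<w$, the function $w$ decreases;
\item while $b<b_2$, a zero of $c-(\tau-1)b$ would lie on $\mathcal H$, contrary to~\eqref{eq:wall} and $P<P_2$;
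\item at a point with $b=w$ we would have $\nu(b-w)'=c-(\tau-1)b<0$.
\end{itemize}
No rest point other than $u_2$ has $b\le b_2$, so $\Gamma_-$ escapes by point A.

D) We first check that $E>j^2/2$. The quartic has positive derivative at its largest root, which means that $\gamma p_0/\tau_0+b_0^2/(\tau_0-1)<1$. Since $j-\tau_0=p_0+\frac12b_0^2$ and $\frac12(p_0+\frac12b_0^2)^2\le p_0^2+\frac14b_0^4$, we get
\[
E-\frac{j^2}2=\frac{p_0\tau_0}{\gamma-1}+\frac{(\tau_0-1)b_0^2}2-\frac12\Big(p_0+\frac{b_0^2}2\Big)^2>0.
\]
While all $U_i>0$ and $b\le0$ on $\Gamma_+$, we have $b\ge b_2$ and $\tau\ge\tau_2$. Then $\frac12(\tau-1)b^2-cb\ge0$, so $e>\Phi\ge E-j^2/2$, and the trajectory stays in a compact subset of $\Omega$. By~\eqref{eq:derivatives}, $U_i'\ge-CU_i$ for each $i$, so no $U_i$ can vanish. There is no rest point with $b\le0$ and $\tau>\tau_2$. Hence $b$ reaches zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
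The trajectories leaving $u_2$ form a circle $\Sigma_2$, and those leaving $u_3$ form a two-dimensional sphere $\Sigma_3$. The coplanar ones are the points $\Gamma_\pm$ and the equator, respectively. By Proposition~\ref{prop:basic} (point~B), those with $b^\perp>0$ form an open half-circle $\Sigma_2^+$ and an open hemisphere $\Sigma_3^+$.

Let $\mathcal K\subset\Sigma_3$ be the set of trajectories tending to $u_2$. It is a closed subset of the equator. Fix a level set $\Lambda$ of $P$ between $P_1$ and $P_2$. Each trajectory from $\Sigma_2$ or from $\Sigma_3\setminus\mathcal K$ meets $\Lambda$ exactly once. So we can regard $\Sigma_2$ as a circle in $\Lambda$, and we get a continuous map $h:\Sigma_3\setminus\mathcal K\to\Lambda$. Hyperbolicity of $u_2$ implies the standard fact:
\begin{itemize}
\item[($*$)] if $\omega_l\to\omega_0\in\mathcal K$ and $\omega_l\notin\mathcal K$, then a subsequence of the trajectories $\omega_l$, followed up to $\Lambda$, converges to a broken path made of $\omega_0$ and a trajectory from $\Sigma_2$.
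\end{itemize}

First, we find $\omega_0\in\mathcal K$ such that both $\Gamma_+$ and $\Gamma_-$ are limit points of $h(\omega)$ as $\omega\to\omega_0$ along the equator. Parametrize the equator by $\omega\in\mathbb R$, with period $1$. By~\eqref{eq:wall}, the vector $(b-b_3,\tau-\tau_3)$ never vanishes on these trajectories. Let $\alpha(\omega,\xi)$ be a continuous branch of its argument. The Hessian of $P$ at $u_3$ is negative on the coplanar unstable subspace and positive in the directions $(w,e)$. So this subspace projects isomorphically onto the $(b,\tau)$-plane, and
\begin{equation}\label{eq:winding}
\alpha(\omega+1,\xi)=\alpha(\omega,\xi)\pm2\pi.
\end{equation}
If $\mathcal K$ were the whole equator, then $\alpha(\omega,+\infty)$ would be continuous with values in a discrete set, contrary to~\eqref{eq:winding}. The stable and unstable manifolds are real analytic, so $\mathcal K$ is finite.

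The projection of $\mathcal H$ to the $(b,\tau)$-plane is a simple curve from $(b_3,\tau_3)$ to infinity. On its complement the argument has a single-valued branch $\operatorname{Arg}$. By~\eqref{eq:wall}, the difference $k(\omega)=\alpha-\operatorname{Arg}\in2\pi\mathbb Z$ at the point $h(\omega)$ is well defined and locally constant for $\omega\notin\mathcal K$. By~\eqref{eq:winding}, it jumps at some $\omega_0\in\mathcal K$. Along a subsequence as in ($*$), the eventual value of $k$ is determined by the broken path. So both paths $\omega_0\cup\Gamma_+$ and $\omega_0\cup\Gamma_-$ occur.

Second, intersect $\Sigma_3^+$ with discs shrinking to $\omega_0$. The closures of the images of these half-discs under $h$ are nested and connected, and contain both $\Gamma_+$ and $\Gamma_-$. By ($*$) they are eventually compact, and their intersection lies in the arc $\overline{\Sigma_2^+}$. This intersection is connected and contains both ends of the arc. Therefore
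\begin{equation}\label{eq:shadow}
\overline{\Sigma_2^+}\subset\overline{h(\Sigma_3^+)}.
\end{equation}

Finally, suppose that $u_0\to u_2$ has a profile. By symmetry and openness, $\Sigma_2^+$ contains a trajectory tending to $u_0$. It also contains escaping trajectories, namely those near $\Gamma_-$. By~\eqref{eq:shadow}, the hemisphere $\Sigma_3^+$ contains trajectories of both kinds too. The two properties are open and mutually exclusive, so each of the connected sets $\Sigma_2^+$, $\Sigma_3^+$ contains a trajectory with neither of them. By Proposition~\ref{prop:basic} (points A,~B), such a trajectory tends to $u_1$. This gives all four profiles.

If $\Gamma_+$ escapes as well, then the same argument applies on both sides of a trajectory in $\Sigma_2^+$ that tends to $u_0$. It gives two profiles of $u_1\to u_2$ with $b^\perp>0$, and their reflections give two more.
\end{proof}
\end{appendices}

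\end{document}
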